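\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\def\P{\mathbb P}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bp{\mathbf p}
\def\bs{\mathbf s}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Multiple ergodic averages that need not converge]{Multifractal analysis of multiple ergodic averages that need not converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the averages
$$A_n(x)=\frac1n\sum_{k<n}\Phi(T^{c_1k}x,\dots,T^{c_\ell k}x)$$
on the full shift, for any continuous $\Phi$ and any positive integers $c_j$. We determine the Hausdorff dimension of every set defined by the asymptotic behaviour of $(A_n(x))$, using a pressure that involves several scales at once. In particular we obtain the Hausdorff and packing dimensions of the set where $\liminf A_n=a$ and $\limsup A_n=b$. For the averages of Fan, Schmeling and Wu, whose spectrum $f$ is the case $a=b$, the rule $\min(f(a),f(b))$ known for Birkhoff averages fails outside an explicit degenerate situation. Near the diagonal, the Hausdorff dimension is instead $\max(f(a),f(b))$, up to an error of exact order $(b-a)^2$.
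\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a continuous transformation of a compact metric space. The \emph{multiple ergodic averages}
\begin{equation}\label{Fur}
\frac1n\sum_{k=1}^nf_1(T^kx)f_2(T^{2k}x)\cdots f_\ell(T^{\ell k}x)
\end{equation}
come from Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}. Fan, Liao and Ma \cite{FLM} and Kifer \cite{Ki} began to study the dimension of the sets on which they have a given limit. This leaves aside the points at which there is no limit. Our aim is to treat all points at once.

Let $S=\{0,\dots,m-1\}$ with $m\ge2$, let $\N=\{0,1,\dots\}$, and let $T$ be the shift on $\Sigma=S^{\N}$. We write $x|_n=x_0\cdots x_{n-1}$ and use the metric in which the cylinder $[x|_n]$ has diameter $m^{-n}$. Given positive integers $c_1,\dots,c_\ell$ and a continuous function $\Phi:\Sigma^\ell\to\R^d$, put
$$\Phi_k(x)=\Phi(T^{c_1k}x,\dots,T^{c_\ell k}x),\qquad A_n(x)=\frac1n\sum_{0\le k<n}\Phi_k(x).$$
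Let $E(\alpha)=\{x:A_n(x)\to\alpha\}$ and $f(\alpha)=\dim_HE(\alpha)$. Logarithms are natural, and the empty set has dimension $-\infty$.

By the \emph{geometric case} we mean
$$\Phi_k(x)=\varphi(x_k,x_{qk},\dots,x_{q^{\ell-1}k}),$$
where $q,\ell\ge2$ and $\varphi:S^\ell\to\R$ is not constant. Fan, Schmeling and Wu \cite{FSW} found $f$ in this case. Like Peres and Solomyak \cite{PS}, who treated $q=\ell=m=2$, they built on work of Kenyon, Peres and Solomyak \cite{KPS}. Their result is the following. For $s\in\R$ there is a unique positive function $\psi_s$ on the words of length at most $\ell-1$ such that
\begin{equation}\label{psi}
\psi_s(u)^q=\begin{cases}\sum_{j\in S}e^{s\varphi(u,j)}\psi_s(Tu,j)&\text{if }|u|=\ell-1,\\ \sum_{j\in S}\psi_s(u,j)&\text{if }|u|<\ell-1,\end{cases}
\end{equation}
where $Tu$ is $u$ without its first letter. It is analytic in $s$, and $P_\varphi(s)=(q-1)q^{\ell-1}\log\psi_s(\emptyset)$ is strictly convex. The possible limits form the interval $L_\varphi=[P_\varphi'(-\infty),P_\varphi'(+\infty)]$, on which
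\begin{equation}\label{FSWf}
f(\alpha)=\frac{\inf_s(P_\varphi(s)-s\alpha)}{q^{\ell-1}\log m}.
\end{equation}
Later work deals with linear cookie cutters \cite{LR,FLW}, with constraints on $(x_k,x_{2k},x_{3k})$ \cite{PSSS}, and with constraints that couple $x_k$ to both $x_{k+1}$ and $x_{2k}$ \cite{BHL,BLW}.

For $d=1$ the whole space is partitioned by the sets
$$E(a,b)=\{x:\liminf A_n(x)=a,\ \limsup A_n(x)=b\}\qquad(a\le b).$$
For Birkhoff averages the divergence points are well understood \cite{BS,Ol,PfS}, and
\begin{equation}\label{classical}
\dim_HE(a,b)=\min(f(a),f(b)).
\end{equation}
One passes from $a$ to $b$ very slowly, and nothing is gained by moving faster. We know of no earlier computation of $\dim_HE(a,b)$ for multiple averages with $a<b$. It turns out that here the speed matters, so that one has to follow the whole sequence $(A_n(x))$.

A \emph{trajectory} is a bounded sequence $\gamma=(\gamma_n)$ in $\R^d$ such that $\gamma_n-\gamma_{n'}\to0$ when $n\to\infty$ and $n'/n\to1$. For every $x$, the sequence $A(x)=(A_n(x))$ is a trajectory. Put
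$$E(\gamma)=\{x:A_n(x)-\gamma_n\to0\}.$$
For a probability measure $\mu$ on $\Sigma$, let $H_\mu(n)=-\sum_{u\in S^n}\mu[u]\log\mu[u]$. Throughout, $\bp=(p_i)_{i\ge1}$ is a finitely supported probability vector and $\bs=(s_i)_{i\ge1}$ is a finitely supported sequence in $\R^d$. Define
\begin{equation}\label{PN}
P_N(\bp,\bs)=\max_\mu\sum_i\Big(p_i\frac{H_\mu(iN)}{iN}+\langle s_i,\E_\mu A_{iN}\rangle\Big),
\end{equation}
where $\mu$ runs over all probability measures. This maximum is an explicit iterated sum, and the \emph{pressure} $P=\lim_NP_N$ exists (Section \ref{s:pressure}). Its Legendre transform at a trajectory is
$$P^*(\gamma)=\inf_{\bp,\bs}\Big(P(\bp,\bs)-\limsup_{N\to\infty}\sum_i\langle s_i,\gamma_{iN}\rangle\Big).$$

\begin{theorem}\label{T1}
For every trajectory $\gamma$ we have $\dim_HE(\gamma)=P^*(\gamma)/\log m$. In particular, $E(\gamma)$ is empty if and only if $P^*(\gamma)=-\infty$. More generally, for an arbitrary family $\mathcal G$ of trajectories,
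$$\dim_H\bigcup_{\gamma\in\mathcal G}E(\gamma)=\sup_{\gamma\in\mathcal G}\frac{P^*(\gamma)}{\log m}.$$
\end{theorem}

Constant trajectories give the spectrum of \eqref{Fur} on $\Sigma$ for arbitrary continuous functions. Our main interest is in the other trajectories. For a non-empty compact set $K\subset\R^d$, let $E(K)$ be the set of $x$ such that $K$ is the set of accumulation points of $A(x)$. Write $\underline K(s)$ and $\overline K(s)$ for the minimum and the maximum of $\langle s,\cdot\rangle$ on $K$, and put
\begin{equation}\label{PK}
P^*(K)=\inf_{\bp,\bs}\Big(P(\bp,\bs)-\sum_i\underline K(s_i)-\max_i\big(\overline K(s_i)-\underline K(s_i)\big)\Big).
\end{equation}
Let $\mathbf e_j$ be the probability vector concentrated at $j$.

\begin{theorem}\label{T2}
If $K$ is convex, then $\dim_HE(K)=P^*(K)/\log m$. If moreover $E(K)\ne\emptyset$, its packing dimension is
$$\dim_PE(K)=\frac1{\log m}\inf_{j,\bs}\Big(P(\mathbf e_j,\bs)-\sum_i\underline K(s_i)\Big).$$
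\end{theorem}

Since $E(a,b)=E([a,b])$, this gives the dimensions of all the sets $E(a,b)$. In the geometric case the formula is computed by a non-autonomous version of \eqref{psi} (Section \ref{s:geom}).

In that case we can also say exactly when \eqref{classical} holds. We may suppose that $\varphi$ really depends on its last variable, since otherwise we can lower $\ell$. Call an interior point $\alpha=P_\varphi'(s)$ of $L_\varphi$ \emph{balanced} if
$$\sum_{j\in S}e^{s\varphi(u,j)}\quad\text{does not depend on }u\in S^{\ell-1}.$$
If the rows $\varphi(u,\cdot)$ are permutations of one another, every point is balanced. Otherwise only finitely many are, because a non-zero exponential sum has finitely many real zeros.

\begin{theorem}\label{T3}
In the geometric case, suppose that $\varphi$ depends on its last variable.

{\rm (i)} Let $a<b$ be interior points of $L_\varphi$. Then
$$\dim_HE(a,b)\ge\min(f(a),f(b)),$$
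with equality if and only if this minimum is attained at a balanced one of the points $a,b$.

{\rm (ii)} Every unbalanced interior point has a neighbourhood $U$ for which there are constants $c,C>0$ such that, for all $a<b$ in $U$,
$$c(b-a)^2\le\max(f(a),f(b))-\dim_HE(a,b)\le C(b-a)^2.$$
\end{theorem}

So, to first order, the minimum in \eqref{classical} becomes a maximum. The gain can be large. For $\Phi_k=x_{2k}-x_k$ and $m=2$ we shall find $\dim_HE(0,\frac12)=\frac12$, although $f(\frac12)=0$.

The proofs in \cite{KPS,FSW} use product measures over the chains $\{iq^j\}_{j\ge0}$. We replace the chains by finite tiles, coming from a Rokhlin tower in the spirit of \cite{OW}, and we let the law on a tile depend on its position. Cutting additive links at the ends of blocks is an idea found in \cite{BHL,BLW}. Our iterated sums are akin to those of weighted thermodynamic formalism \cite{BF,FH}. Scale-dependent measures play a similar role for self-affine sponges in \cite{DS}, and Reeve \cite{Re} suggested that the analogue of \eqref{classical} may fail on self-affine repellers.

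Section 2 constructs the tiles and proves a law of large numbers. Section 3 studies the pressure, and Section 4 proves Theorems \ref{T1} and \ref{T2}. Section 5 specializes them to the geometric case. Section 6 proves Theorem \ref{T3}, using the results of \cite{FSW}. Examples and problems close the paper.

\section{Tiled product measures and LLN}

\subsection{Tilings of the integers}
Intervals that index coordinates are intervals of integers. If $\Phi$ depends only on the first $\rho$ coordinates of each variable, then $\Phi_k$ depends only on the coordinates in
$$W_\rho(k)=\bigcup_{j=1}^\ell[c_jk,c_jk+\rho).$$

\begin{lemma}\label{L:tile}
Let $\rho\ge1$ be an integer and $0<\epsilon<1$. There are finite sets $F'\subset F$ of positive integers with $1\in F$ and $c_jF'\subset F$ for all $j$, integers $M$ and $n_0$, and a locally finite union of intervals $\mathcal B\subset(0,\infty)$, with the following properties. For $N\ge1$, let $\mathcal U_N$ be the set of multiples $u$ of $M$ such that the real interval $[u,u+M)$ lies in $N\mathcal B$.

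{\rm (1)} The intervals $[vu,v(u+M))$, for $v\in F$ and $u\in\mathcal U_N$, are disjoint. We call $\tau_u=\bigcup_{v\in F}[vu,v(u+M))$ a tile.

{\rm (2)} Call $k$ good if $vu\le k\le v(u+M)-\rho$ for some $v\in F'$ and $u\in\mathcal U_N$. In that case $\{k\}\cup W_\rho(k)\subset\tau_u$. For all $N$ and all $n\ge n_0$, at most $\epsilon n$ integers $k<n$ are not good.
\end{lemma}

\begin{proof}
Let $\varpi_1,\dots,\varpi_r$ be the primes up to $\max(2,c_1,\dots,c_\ell)$. Put
$$F=\Big\{\prod_i\varpi_i^{n_i}:0\le n_i<L\Big\},\qquad F'=\{v\in F:c_jv\in F\text{ for all }j\},$$
and $Q=\sharp F=L^r$. Take $L$ so large that $\sharp F'\ge(1-\epsilon/12)Q$, and let $\eta=\epsilon/24$.

The numbers $\log\varpi_i$ are rationally independent. By Kronecker's theorem there is $\vartheta\ge1$ such that, for every $v=\prod\varpi_i^{n_i}\in F$, the number $\vartheta\log v$ is within $\eta/Q$ of $\sum n_iL^{-i}$ modulo $1$. These sums run once through the multiples of $1/Q$ modulo $1$. So if
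$$\mathcal B=\{t>0:\ \vartheta\log t\in(\eta/Q,(1-\eta)/Q)\bmod 1\},$$
the sets $v\mathcal B$, $v\in F$, are disjoint. This gives (1). The inclusion in (2) follows from $vu\le k\le v(u+M)-\rho$ on multiplying by $c_j$.

The complement of $\bigcup_{v\in F'}vN\mathcal B$ has the form $\{t:\vartheta\log(t/N)\in Y\}$, where $Y\subset\R/\Z$ is a finite union of arcs of total length at most $\epsilon/6$. In each multiplicative period $[t,e^{1/\vartheta}t]$ it occupies a proportion at most $e^{1/\vartheta}\epsilon/6\le\epsilon/2$. It has $O(\log n)$ components in $[1,n]$, uniformly in $N$. Hence it contains at most $\epsilon n/2+O(\log n)$ integers below $n$.

Any other $k<n$ that is not good either lies within $vM$ of an endpoint of a component of some $vN\mathcal B$, or is among the last $\rho$ points of an interval in (1). There are at most $O(\log n)+\rho n/M$ such integers. Take $M>4\rho/\epsilon$.
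\end{proof}

\begin{lemma}\label{L:part}
Let $\kappa(n)$ be non-decreasing and tend to infinity. There is a partition $\mathcal T$ of $\N$ into finite sets such that:

{\rm (1)} for large $n$, the member $\tau$ containing $n$ satisfies $\sharp\tau\le\kappa(n)$ and $\min\tau\ge n/\kappa(n)$;

{\rm (2)} for every $\rho$, the set of $k$ for which $W_\rho(k)$ is not contained in one member has density zero.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:tile} with $\rho=i$, $\epsilon=1/(i+1)$ and $N=1$, and add singletons to get a partition $\mathcal T_i$. Its members satisfy $\sharp\tau\le C_i$ and $\max\tau\le C_i\min\tau$ for some $C_i\geq1$. Choose an increasing sequence $(n_i)$ such that $\kappa(n_i)\ge C_i$, $n_{i+1}\ge iC_in_i$, and $n_i$ exceeds the thresholds $n_0$ of $\mathcal T_1,\dots,\mathcal T_{i+1}$.

Let $Z_i$ be the union of the members of $\mathcal T_i$ contained in $[n_i,\infty)$. Then $Z_{i+1}\subset[n_{i+1},\infty)\subset Z_i$. Let $\mathcal T$ consist of the traces of $\mathcal T_i$ on $Z_i\setminus Z_{i+1}$, for $i\ge1$, and of the singletons outside $Z_1$. Then (1) holds.

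Fix $\rho$, let $i$ be large, and let $n_i\le k<n_{i+1}$. Then $W_\rho(k)$ lies in $Z_{i-1}\setminus Z_{i+2}$. Suppose that $k$ is good for $\mathcal T_{i-1}$, $\mathcal T_i$ and $\mathcal T_{i+1}$. Then $W_\rho(k)$ lies in one member of each of them, so it is contained in or disjoint from each of $Z_i$ and $Z_{i+1}$. Hence it lies in one member of $\mathcal T$. For $n_i\le n<n_{i+1}$, the number of exceptions below $n$ is therefore at most $n_{i-1}+O(n/i)=O(n/i)$.
\end{proof}

\subsection{Law of large numbers}
We write $\|\mu-\mu'\|$ for the total variation distance. The next result merges measures designed for different scales into a single one.

\begin{theorem}\label{LLN}
Let $(\mu_n)_{n\ge0}$ be probability measures on $\Sigma$ such that $\sup_{n\le n'\le2n}\|\mu_n-\mu_{n'}\|\to0$. There is a probability measure $\P$ such that, for $\P$-a.e.\ $x$,
$$A_n(x)-\E_{\mu_n}A_n\to0,\qquad-\log\P[x|_n]\ge H_{\mu_n}(n)-o(n).$$
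\end{theorem}

\begin{proof}
Choose $\kappa(n)=O(\log n)$ increasing to infinity so slowly that
$$\sup_{n/\kappa(n)\le n'\le n}\|\mu_n-\mu_{n'}\|\to0.$$
Take $\mathcal T$ from Lemma \ref{L:part}. Under $\P$, let the restrictions $x|_\tau$, $\tau\in\mathcal T$, be independent, and give $x|_\tau$ the law that it has under $\mu_{\min\tau}$. For each $\eta>0$,
\begin{equation}\label{close}
\|\mu_{\min\tau}-\mu_n\|\to0\quad\text{uniformly over the $\tau$ meeting }[\eta n,n/\eta].
\end{equation}
The measure $\P$ does not depend on $\Phi$. By uniform approximation we may thus assume that $\Phi$ depends only on the first $\rho$ coordinates of each variable.

\emph{Expectations.} If $\eta n\le k<n$ and $W_\rho(k)$ lies in one member of $\mathcal T$, then $\E_\P\Phi_k-\E_{\mu_n}\Phi_k=o(1)$ uniformly, by \eqref{close}. Hence $\E_\P A_n-\E_{\mu_n}A_n\to0$.

Write $H_\mu(Z)$ for the entropy of $x|_Z$. By coupling and Fano's inequality, two laws on $S^Z$ at distance $o(1)$ have entropies that differ by $o(1)\sharp Z$, uniformly in $Z$. So \eqref{close} and subadditivity give
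\begin{align*}
H_\P(n)&\ge\sum_\tau H_{\mu_{\min\tau}}(\tau\cap[\eta n,n))\ge\sum_\tau H_{\mu_n}(\tau\cap[\eta n,n))-o(n)\\
&\ge H_{\mu_n}(n)-\eta n\log m-o(n).
\end{align*}
Since $\eta$ is arbitrary, $H_\P(n)\ge H_{\mu_n}(n)-o(n)$.

\emph{Concentration.} After removing a set of terms of density zero, $nA_n$ is a sum of $O(n)$ independent vectors of size $O(\log n)$, one for each $\tau$. Likewise, $-\log\P[x|_n]$ is a sum of at most $n$ independent variables with second moments $O(\log^2n)$. Indeed, a law $\lambda$ on $R$ points satisfies $\lambda\{u:-\log\lambda(u)>\log R+t\}\le e^{-t}$.

Both sums thus have variance $O(n\log^2n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, they are almost surely within $o(n)$ of their expectations along the squares. This extends to all $n$, because $nA_n$ and $H_\P(n)$ have bounded increments and $-\log\P[x|_n]$ is non-decreasing.
\end{proof}

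\section{Properties of the pressure function}\label{s:pressure}

It follows from \eqref{PN} that
\begin{equation}\label{Lip}
|P_N(\bp,\bs)-P_N(\bp',\bs')|\le\log m\sum_i|p_i-p_i'|+\|\Phi\|_\infty\sum_i|s_i-s_i'|.
\end{equation}

\subsection{Gibbs property}
Let $r$ be the largest index with $p_r>0$, and put $w_i=\sum_{j\ge i}p_j/j$. For $u_1,\dots,u_r\in S^N$, define
\begin{align*}
U_r(u_1,\dots,u_r)&=\max_{x\in[u_1\cdots u_r]}N\sum_i\langle s_i,A_{iN}(x)\rangle,\\
U_{i-1}(u_1,\dots,u_{i-1})&=w_i\log\sum_{u_i\in S^N}e^{U_i(u_1,\dots,u_i)/w_i}\qquad(1\le i\le r).
\end{align*}

\begin{proposition}\label{Gibbs}
We have $P_N(\bp,\bs)=U_0/N$. There is a probability measure $\nu_N$ such that, for every $x\in\Sigma$,
\begin{equation}\label{eq:Gibbs}
\sum_i\Big(-p_i\frac{\log\nu_N[x|_{iN}]}{iN}+\langle s_i,A_{iN}(x)\rangle\Big)\le P_N(\bp,\bs).
\end{equation}
\end{proposition}

\begin{proof}
Given $u_1,\dots,u_{i-1}$, choose the block $u_i$ with probability $e^{(U_i-U_{i-1})/w_i}$. Put the mass of $[u_1\cdots u_r]$ on a point where the maximum defining $U_r$ is attained. This defines $\nu_N$, and
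$$-\sum_j\frac{p_j}j\log\nu_N[u_1\cdots u_j]=\sum_{i=1}^r(U_{i-1}-U_i)=U_0-U_r.$$
So the left side of \eqref{eq:Gibbs} is at most $U_0/N$, with equality $\nu_N$-a.e. Integrate against any $\mu$ and use $H_\mu(n)\le-\E_\mu\log\nu_N[x|_n]$. This shows that the sum in \eqref{PN} is at most $U_0/N$, with equality for $\mu=\nu_N$.
\end{proof}

\subsection{Existence of the pressure}

\begin{proposition}\label{exists}
The limit $P(\bp,\bs)=\lim_NP_N(\bp,\bs)$ exists.
\end{proposition}

\begin{proof}
By uniform approximation we may assume that $\Phi$ depends on the first $\rho$ coordinates of each variable. Let $\bp$ and $\bs$ be supported in $[1,r]$, and use the tiles of Lemma \ref{L:tile}.

In the expression for $NP_N$, delete the terms $\Phi_k$ with $k$ not good, and delete from the entropies the coordinates outside the tiles. For large $N$ this changes $NP_N$ by at most $C\epsilon N$, where $C$ does not depend on $\epsilon$. By subadditivity of entropy, the new maximum is attained at a product measure over the tiles. It therefore equals $\sum_{u\in\mathcal U_N}\pi_N(u)$, where $\pi_N(u)$ is the maximum, over the laws $\mu$ on $S^{\tau_u}$, of
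$$\sum_i\frac1i\Big(p_iH_\mu(\tau_u\cap[0,iN))+\sum_{\substack{k\in\tau_u\text{ good}\\k<iN}}\langle s_i,\E_\mu\Phi_k\rangle\Big).$$

Give the site $vu+h$ of $\tau_u$ the label $(v,h)$, where $0\le h<vM$. A good term with label $(v,h)$ reads the sites $(c_jv,c_jh+h')$ with $0\le h'<\rho$, whatever $u$ is. For at most $r\,\sharp F$ values of $u$, the tile contains one of $N,2N,\dots,rN$. For all other $u$, the number $\pi_N(u)$ is determined by the integers $\min(r,\lfloor vu/N\rfloor)$, $v\in F$. It is then equal to $\pi(u/N)$ for a fixed step function $\pi$ that vanishes on $[r,\infty)$. Consequently
$$\frac1N\sum_{u\in\mathcal U_N}\pi_N(u)\longrightarrow\frac1M\int_{\mathcal B}\pi(t)\,dt.$$
Thus $\limsup P_N-\liminf P_N\le2C\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{From the pressure to measures}

\begin{lemma}\label{minimax}
Let $I'\subset I$ be non-empty finite sets of positive integers and let $D\in\R$. Let $K_{i,N}$, for $i\in I$ and $N\ge1$, be non-empty compact convex subsets of a fixed ball. Suppose that
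$$P(\bp,\bs)-\limsup_N\sum_{i\in I}\underline{K_{i,N}}(s_i)\ge D$$
whenever $\bp$ is supported in $I'$ and $\bs$ in $I$. Then there are probability measures $\mu_N$ such that
$$\liminf_N\frac{H_{\mu_N}(iN)}{iN}\ge D\quad(i\in I'),\qquad\dist(\E_{\mu_N}A_{iN},K_{i,N})\to0\quad(i\in I).$$
\end{lemma}

\begin{proof}
Fix $R>0$ and restrict to $|s_i|\le R$. The continuous function
$$\sum_{i\in I}\Big(p_i\frac{H_\mu(iN)}{iN}+\langle s_i,\E_\mu A_{iN}\rangle-\underline{K_{i,N}}(s_i)\Big)$$
is concave in $\mu$ and convex in $(\bp,\bs)$, and both range over compact convex sets. Its maximum over $\mu$ is at least $D-o(1)$. By \eqref{Lip} and compactness, this holds uniformly in $(\bp,\bs)$.

By the minimax theorem \cite{Si}, there is one $\mu$ for which the minimum over $(\bp,\bs)$ is at least $D-o(1)$. For convex $K$ we have $\min_{|s|\le R}(\langle s,y\rangle-\underline K(s))=-R\dist(y,K)$. Hence
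$$\min_{i\in I'}\frac{H_\mu(iN)}{iN}-R\sum_{i\in I}\dist(\E_\mu A_{iN},K_{i,N})\ge D-o(1).$$
The first term is at most $\log m$. It remains to let $R$ tend to infinity slowly with $N$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}: computation of the dimensions}

For a finite measure $\nu$, let $\underline d(\nu,x)$ and $\overline d(\nu,x)$ be the lower and upper limits of $-\log\nu[x|_n]/(n\log m)$. We use Billingsley's lemma (see \cite[Proposition 2.3]{Fa}). If $\underline d(\nu,x)\le t$ for all $x\in E$, then $\dim_HE\le t$. If $E$ is Borel, $\nu(E)>0$ and $\underline d(\nu,x)\ge t$ almost everywhere, then $\dim_HE\ge t$. The same holds with $\overline d$ and $\dim_P$.

For $\alpha\in K$ put
\begin{equation}\label{PKa}
P^*(K,\alpha)=\inf_{\bp,\bs,j}\Big(P(\bp,\bs)-\langle s_j,\alpha\rangle-\sum_{i\ne j}\underline K(s_i)\Big).
\end{equation}
Then $P^*(K)=\inf_{\alpha\in K}P^*(K,\alpha)$, and for an interval it suffices to take the two endpoints.

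\subsection{Upper bounds}
Enumerate the rational pairs $(\bp,\bs)$, and let $\nu_N^{(k)}$ be the measure of Proposition \ref{Gibbs} for the $k$-th pair. Put $\nu=\sum_{k,N}2^{-k}N^{-2}\nu_N^{(k)}$. This is a finite measure. For every rational pair and every $x$,
\begin{equation}\label{univ}
-\sum_ip_i\frac{\log\nu[x|_{iN}]}{iN}\le P(\bp,\bs)-\sum_i\langle s_i,A_{iN}(x)\rangle+o(1).
\end{equation}
Taking lower limits and using \eqref{Lip}, we obtain
$$0\le\underline d(\nu,x)\log m\le P^*(A(x))\qquad\text{for all }x\in\Sigma.$$
On $E(\gamma)$ we have $P^*(A(x))=P^*(\gamma)$. This proves the upper bounds in Theorem \ref{T1}, including the emptiness of $E(\gamma)$ when $P^*(\gamma)=-\infty$.

Now let $x\in E(K)$, $\alpha\in K$ and $j\ge1$. Then $\dist(A_n(x),K)\to0$, and $A_{jN}(x)\to\alpha$ along a subsequence of $N$. Hence $P^*(A(x))\le P^*(K,\alpha)$. This is the upper bound for $\dim_HE(K)$. Finally, \eqref{univ} with $\bp=\mathbf e_j$ gives
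$$\overline d(\nu,x)\log m\le P(\mathbf e_j,\bs)-\sum_i\underline K(s_i),$$
which is the upper bound for $\dim_PE(K)$.

\subsection{Lower bound for $E(\gamma)$}\label{lowgamma}
Suppose that $D=P^*(\gamma)>-\infty$. We claim that for every integer $L\ge1$ there is $t(L)$ such that, for $t\ge t(L)$, some measure $\mu$ satisfies
\begin{equation}\label{window}
\frac{H_\mu(n)}n\ge D-\frac1L,\quad|\E_\mu A_n-\gamma_n|\le\frac1L\qquad\text{whenever }|\log n-t|\le L.
\end{equation}
Take a large integer $j$. Apply Lemma \ref{minimax} with $I=I'=[1,2je^L]$ and $K_{i,N}=\{\gamma_{iN}\}$, and take $N=\lceil e^t/j\rceil$. Every $n$ in \eqref{window} is within $N$ of some $iN$ with $i\in I$, and $N/n\le2e^L/j$. Now $H_\mu(n)$ and $nA_n$ have bounded increments, and $\gamma$ is a trajectory. So the claim follows if $j$ is large enough.

Put $t_1=t(1)$, $L_k=\max\{L\le k:t(L)\le t_k\}$ and $t_{k+1}=t_k+L_k$. Then $L_k$ increases to infinity. Let $\mu^k$ satisfy \eqref{window} for $(t_k,L_k)$, and define
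$$\mu_n=(1-\theta)\mu^k+\theta\mu^{k+1}\qquad\text{if }\log n=t_k+\theta L_k,\ 0\le\theta<1.$$
The finitely many remaining $\mu_n$ are arbitrary. This sequence satisfies the hypothesis of Theorem \ref{LLN}.

Both $\mu^k$ and $\mu^{k+1}$ satisfy the inequalities \eqref{window} at $n$, with error $1/L_k$. By concavity of entropy, so does $\mu_n$. The measure $\P$ of Theorem \ref{LLN} is therefore carried by $E(\gamma)$, and $\underline d(\P,x)\ge D/\log m$ almost everywhere. This proves Theorem \ref{T1}. \qed

\subsection{Lower bounds for $E(K)$}
Suppose that $K$ is convex and $D=P^*(K)>-\infty$. Repeat the first step above with $K_{i,N}=K$ for $i\ne j$ and $K_{j,N}=\{\alpha_N\}$, where $(\alpha_N)$ is an arbitrary sequence in $K$. For each $L$, all large $t$ and all $\alpha\in K$, we get a measure $\mu$ such that:
\begin{itemize}
\item[(a)] $H_\mu(n)\ge(D-1/L)n$ for $|\log n-t|\le L$;
\item[(b)] $\dist(\E_\mu A_n,K)\le1/L$ for $|\log n-t|\le L$;
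\item[(c)] $|\E_\mu A_n-\alpha|\le1/L$ for $n=\lceil e^t\rceil$.
\end{itemize}
Choose $\mu^k$ in this way for $(t_k,L_k,\alpha_k)$, where every point of $K$ is an accumulation point of $(\alpha_{2k})$. Define $\mu_n$ and $\P$ as before. Since $K$ is convex, $\dist(\E_{\mu_n}A_n,K)\to0$. For $n=\lceil e^{t_k}\rceil$ we have $\|\mu_n-\mu^k\|\to0$, so $\E_{\mu_n}A_n-\alpha_k\to0$. Thus $\P(E(K))=1$, and $\dim_HE(K)\ge D/\log m$.

Let $D'$ be the infimum in the formula for $\dim_PE(K)$. Then $D'\ge D$. Lemma \ref{minimax} with $I'=\{j\}$ and all $K_{i,N}=K$ gives measures that satisfy (b) and $H_\mu(n)\ge(D'-1/L)n$ at $n=\lceil e^t\rceil$. Use these for odd $k$, and keep the previous ones for even $k$. Then still $\P(E(K))=1$, and $\overline d(\P,x)\ge D'/\log m$ almost everywhere. This proves Theorem \ref{T2}. \qed

\section{Variational principle and non-linear transfer equations}\label{s:geom}

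From now on we are in the geometric case. The chains $\Lambda_i=\{iq^j\}_{j\ge0}$, $q\nmid i$, partition the positive integers, and we identify each $S^{\Lambda_i}$ with $\Sigma$.

\subsection{Variational principle}
For $y\in\Sigma$ put
$$\varphi_n(y)=\varphi(y_n,\dots,y_{n+\ell-1}),\qquad\varphi^{(k)}=\sum_{0\le n<k}\varphi_n,\qquad\omega_k=\frac{(q-1)^2}{q^{k+1}}.$$
To a sequence $\lambda=(\lambda_J)_{J\in\Z}$ of probability measures on $\Sigma$ we attach
$$h_J(\lambda)=\sum_{k\ge1}\omega_kH_{\lambda_{J-k}}(k),\qquad\alpha_J(\lambda)=\sum_{k\ge1}\omega_k\E_{\lambda_{J-k}}\varphi^{(k)}.$$
These are continuous for the product of the weak topologies.

\begin{proposition}\label{VP}
For $\alpha\in[a,b]$,
$$P^*([a,b],\alpha)=\max\Big\{\inf_Jh_J(\lambda):\ \alpha_0(\lambda)=\alpha,\ \alpha_J(\lambda)\in[a,b]\text{ for all }J\Big\},$$
where $\max\emptyset=-\infty$. Moreover, in \eqref{PKa}, and hence in \eqref{PK}, one may take $j$ and the supports of $\bp$ and $\bs$ among the powers of $q$.
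\end{proposition}

\begin{proof}
Given $N$, call $[q^JN,q^{J+1}N)$ the $J$-th epoch. A chain starting in the epoch $J-k$ has exactly $k$ points below $n=q^JN$. The number of such chains is $\omega_kn+O(1)$, and is at most $nq^{1-k}$.

Let $\lambda$ satisfy the constraints. Under $\P_{\lambda,N}$, let $x_0=0$, let the chains be independent, and give the law $\lambda_J$ to those starting in the epoch $J$. By the count above, $H(n)/n\to h_J$ and $\E A_n\to\alpha_J$ for $n=\lfloor q^JN\rfloor$ as $N\to\infty$.

The increments of $H(n)$ and $n\E A_n$ at a site are bounded, and they depend only on its epoch and on the largest power of $q$ dividing it. So both functions are affine on each fixed epoch, up to $o(N)$. For $n/N$ tending to a point of $[q^J,q^{J+1}]$, the limits of $H(n)/n$ and $\E A_n$ therefore lie between their values for $J$ and $J+1$. Inserting $\P_{\lambda,jN}$ in \eqref{PN}, we obtain $P^*([a,b],\alpha)\ge\inf_Jh_J$.

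Conversely, let $D\ge P^*([a,b],\alpha)$ be the infimum \eqref{PKa} restricted to the powers of $q$, and suppose that $D>-\infty$. Apply Lemma \ref{minimax} with $I=I'=\{1,q,\dots,q^{2R}\}$, the set $\{\alpha\}$ at $i=q^R$, and $[a,b]$ elsewhere. Define the epochs with respect to $q^RN$. Let $\lambda_J$ be the mean of the $\mu_N$-laws of the chains starting in the epoch $J$ (arbitrary if there are none). By subadditivity and concavity of entropy, for $n=q^{J+R}N$ and $|J|\le R$,
$$H_{\mu_N}(n)/n\le h_J(\lambda)+o(1),\qquad\E_{\mu_N}A_n=\alpha_J(\lambda)+o(1).$$
Take a limit point of $\lambda$ as $N\to\infty$, and then as $R\to\infty$. It satisfies the constraints, and $\inf_Jh_J\ge D$. So all the inequalities are equalities.
\end{proof}

\subsection{Non-linear transfer equations}
Let $\bp$ and $\bs$ be supported on powers of $q$. For $n\in\Z$ put
$$w_n=\sum_{i>q^n}\frac{p_i}i,\qquad\sigma_n=\sum_{i>q^n}\frac{s_i}i.$$
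For $U:S\to\R$, let $\mathcal M_wU=w\log\sum_je^{U(j)/w}$ if $w>0$, and let $\mathcal M_0U=\max U$. Set $V_n=0$ for large $n$, and define backwards
\begin{equation}\label{rec}
V_n(u)=\begin{cases}\mathcal M_{w_{n+\ell-1}}\big(\sigma_n\varphi(u,\cdot)+V_{n+1}(Tu,\cdot)\big)&\text{if }|u|=\ell-1,\\\mathcal M_{w_{n+|u|}}V_n(u,\cdot)&\text{if }|u|<\ell-1.\end{cases}
\end{equation}

\begin{proposition}
We have $P(\bp,\bs)=(q-1)^2\sum_{n\in\Z}q^{n-1}V_n(\emptyset)$.
\end{proposition}

\begin{proof}
By subadditivity of entropy, $NP_N$ is, up to $O(1)$, a sum of maxima over the chains. A chain starting in the epoch $n$ contributes
$$\max_\lambda\sum_{j\ge0}\big(w_{n+j}H_\lambda(y_j\mid y_0\cdots y_{j-1})+\sigma_{n+j}\E_\lambda\varphi_j\big).$$
Since $\mathcal M_wU=\max_\pi(wH(\pi)+\E_\pi U)$ over the laws $\pi$ on $S$, backward induction shows that this is $V_n(\emptyset)$. There are $(q-1)^2q^{n-1}N+O(1)$ such chains, and $V_n(\emptyset)=O(|n|)$ as $n\to-\infty$.
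\end{proof}

For the self-similar weights $w_n=q^{-n}$ and $\sigma_n=sq^{1-\ell-n}$, the system \eqref{rec} is solved by $V_n(u)=q^{1-n-|u|}\log\psi_s(u)$. So \eqref{psi} is its stationary case.

\section{Proof of Theorem \ref{T3}: the cost of an oscillation}

By Theorem \ref{T2},
\begin{equation}\label{two}
\dim_HE(a,b)\,\log m=\min\big(P^*([a,b],a),P^*([a,b],b)\big).
\end{equation}
The quantity $P^*(K,\alpha)$ increases with $K$, and $P^*(\{\alpha\},\alpha)=f(\alpha)\log m$. This gives the inequality in Theorem \ref{T3}(i).

\subsection{An entropy identity}
Fix $s\in\R$ and let $g=\log\psi_s$. For $n\ge0$, let $g_n(y)$ be the value of $g$ on the last $\min(n+1,\ell-1)$ letters of $y_0\cdots y_n$. Put $g_{-1}=g(\emptyset)$, $g^{(k)}=\sum_{0\le n<k}g_n$, and $\varphi_n=0$ for $n<0$. The Markov measure $\mu_s$ of \cite[Section 4]{FSW} has full support and is given by
$$\log\mu_s(y_n\mid y_0\cdots y_{n-1})=s\varphi_{n-\ell+1}+g_n-qg_{n-1}.$$
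The Ruelle type formula \cite[Section 5]{FSW} states that
$$\sum_k\omega_k\E_{\mu_s}\varphi^{(k)}=P_\varphi'(s).$$
Write $\alpha^*=P'_\varphi(s)$, $h^*=f(\alpha^*)\log m$ and $\bar s=sq^{1-\ell}$. By \eqref{FSWf}, $h^*=(q-1)g(\emptyset)-\bar s\alpha^*$. Also $f$ is strictly concave on the interior of $L_\varphi$, with $f'(\alpha^*)=-\bar s/\log m$.

For a sequence $\lambda$ put
$$\beta_J=\sum_{k\ge1}\omega_k\big(\E_{\lambda_{J-k}}g^{(k)}-\E_{\mu_s}g^{(k)}\big),\qquad\kappa_J=\sum_{k\ge1}\omega_k\,\mathrm{KL}_k(\lambda_{J-k}\|\mu_s),$$
where $\mathrm{KL}_k$ is the relative entropy on words of length $k$. The sequence $(\beta_J)$ is bounded. The next identity is an averaged form of the Gibbs property in \cite[Section 6]{FSW}.

\begin{lemma}
For every $\lambda$ and every $J$,
\begin{equation}\label{key}
h_J=h^*-\bar s(\alpha_{J-\ell+1}-\alpha^*)+\beta_{J-1}-\beta_J-\kappa_J.
\end{equation}
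Moreover $\kappa_J\ge c_0\beta_J^2$, with $c_0>0$ locally uniform in $s$.
\end{lemma}

\begin{proof}
We have
$$-\log\mu_s[y|_k]=-s\varphi^{(k-\ell+1)}+qg^{(k-1)}-g^{(k)}+qg(\emptyset).$$
Integrating against $\lambda_{J-k}$ gives $H_{\lambda_{J-k}}(k)+\mathrm{KL}_k$ on the left. Multiply by $\omega_k$ and sum over $k$. Since $q\omega_{k+1}=\omega_k$ and $\sum\omega_k=(q-1)/q$, we obtain \eqref{key}.

By Pinsker's inequality, the $k$-th difference in $\beta_J$ is at most $k\|g\|_\infty\sqrt{2\,\mathrm{KL}_k}$ in modulus. The Cauchy--Schwarz inequality then gives $\beta_J^2\le2\|g\|_\infty^2\big(\sum k^2\omega_k\big)\kappa_J$.
\end{proof}

By uniqueness in \eqref{psi}, the point $\alpha^*$ is balanced if and only if $\psi_s$ is constant on $S^{\ell-1}$. In that case every $g_n$ is constant, so $\beta_J=0$. Then $\alpha_0=\alpha^*$ forces $h_{\ell-1}\le h^*$. By Proposition \ref{VP},
\begin{equation}\label{bal}
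P^*([a,b],\alpha^*)=f(\alpha^*)\log m\qquad\text{if $\alpha^*\in[a,b]$ is balanced.}
\end{equation}

In the unbalanced case, \eqref{key} suggests a different behaviour. A brief change of $\alpha_J$ can be paid for by a step of $\beta_J$, at the quadratic cost $\kappa_J$. For this we need to move $\alpha_J$ and $\beta_J$ independently.

\subsection{Independence of the two observables}
Put $\overline\varphi=\sum_{n\ge0}q^{-n}\varphi_n$ and $\overline g=\sum_{n\ge0}q^{-n}g_n$.

\begin{lemma}\label{indep}
If $\alpha^*$ is unbalanced, the functions $1,\overline\varphi,\overline g$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\Delta U=U-q^{-1}U\circ T$. Then $\Delta\overline\varphi=\varphi_0$ depends on $y_{\ell-1}$, whereas
$$\Delta\overline g=\sum_{j=1}^{\ell-1}q^{1-j}g(y_0\cdots y_{j-1})-\sum_{j=1}^{\ell-2}q^{-j}g(y_1\cdots y_j)$$
does not. So a non-trivial relation would force $\Delta\overline g$ to be constant.

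For $1\le i\le\ell-1$ put $\pi_i(u_1\cdots u_i)=g(u_1\cdots u_i)-qg(u_1\cdots u_{i-1})$. By \eqref{psi}, $e^{\pi_i}$ is a probability vector in the last letter. Put also $\pi_0=-\log m$. Substituting
$$q^{-j}g(u_1\cdots u_j)=g(\emptyset)+\sum_{i=1}^jq^{-i}\pi_i(u_1\cdots u_i),$$
we find that, up to a constant,
$$\Delta\overline g=\sum_{i=1}^{\ell-1}(\ell-i)q^{1-i}\big[\pi_i(y_0\cdots y_{i-1})-\pi_{i-1}(y_1\cdots y_{i-1})\big].$$
Suppose that this is constant. Only the last bracket can depend on $y_{\ell-2}$, so it does not. That bracket is the logarithm of the ratio of two probability vectors in $y_{\ell-2}$, so it vanishes. By descending induction all the brackets vanish. Hence $\pi_i=-\log m$ for all $i$. Then $\psi_s$ is constant on $S^{\ell-1}$, and $\alpha^*$ is balanced.
\end{proof}

\subsection{Fast oscillations are cheap}

\begin{proposition}\label{cheap}
Every unbalanced interior point of $L_\varphi$ has a neighbourhood $U$ for which there is $C$ such that, for $a<b$ in $U$,
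$$P^*([a,b],b)\ge f(a)\log m-C(b-a)^2.$$
\end{proposition}

\begin{proof}
Choose $s$ with $\alpha^*=a$, and let $\delta=b-a$. Let $\xi$ be the column vector $(\overline\varphi,\overline g)^{\mathsf T}$ minus its $\mu_s$-expectation. For a bounded sequence $(\theta_J)$ in $\R^2$ and small $\delta$, consider the probability measures
$$\lambda_J=(1+\delta\langle\theta_J,\xi\rangle)\,\mu_s.$$
Relative entropy is at most the $\chi^2$-distance, so $\kappa_J=O(\delta^2)$ uniformly in $J$. Moreover, we have exactly
$$\binom{\alpha_J-a}{\beta_J}=\delta\sum_{k\ge1}R_k\theta_{J-k},\qquad R_k=\omega_k\E_{\mu_s}\Big[\binom{\varphi^{(k)}}{g^{(k)}}\xi^{\mathsf T}\Big].$$
The matrices $R_k$ are $O(kq^{-k})$, and $\sum_kR_k=\frac{q-1}q\E_{\mu_s}[\xi\xi^{\mathsf T}]$. This sum is invertible by Lemma \ref{indep}, since $\xi$ is continuous and $\mu_s$ has full support. So the smooth function $\widehat R(t)=\sum_kR_ke^{ikt}$ is invertible for $|t|\le t_0$, for some $0<t_0<\pi$.

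Take a smooth even function $\zeta(t)=\sum_J\eta_Je^{iJt}$ on the circle, supported in $(-t_0,t_0)$, with $0\le\eta_J\le\eta_0=1$. The normalized convolution square of a non-negative even bump function will do. Let $\Theta_J$ be the Fourier coefficients of the smooth function $\zeta\widehat R^{-1}$. They are real and summable, and $(R*\Theta)_J=\eta_J\,\mathrm{Id}$. Now take
$$\theta=\Theta*z,\qquad z_J=\big(\mathbf 1_{J=0},\ -\bar s\,\mathbf 1_{J\ge\ell-1}\big)^{\mathsf T}.$$
This sequence is bounded, and it gives
$$\alpha_J=a+\delta\eta_J,\qquad\beta_J=-\delta\bar s\sum_{i\le J-\ell+1}\eta_i.$$
Thus $\alpha_J\in[a,b]$ and $\alpha_0=b$. The two linear terms in \eqref{key} cancel, and $h_J=h^*-\kappa_J\ge h^*-C\delta^2$ for all $J$. Proposition \ref{VP} gives the result.

Finally, $\widehat R$ depends continuously on $s$ in the $C^2$ norm. So for $a$ near the given point we can keep the same $t_0$ and $\zeta$, and $\sum_J\|\Theta_J\|$ stays bounded. The constants are therefore uniform.
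\end{proof}

\subsection{The quadratic order is optimal}

\begin{proposition}\label{dear}
Let $a=P'_\varphi(s)$ with $s>0$, and let $b\in L_\varphi$ with $b>a$. Then
$$P^*([a,b],b)\le f(a)\log m-c(b-a)^2,$$
with $c>0$ locally uniform in $s$.
\end{proposition}

\begin{proof}
Put $\epsilon=h^*-P^*([a,b],b)$, so that $\epsilon\le\log m$. Let $\lambda$ attain the maximum in Proposition \ref{VP}. By \eqref{key},
\begin{equation}\label{Ric}
\beta_J-\beta_{J-1}\le\epsilon-c_0\beta_J^2-\bar s(\alpha_{J-\ell+1}-a)\le\epsilon-c_0\beta_J^2.
\end{equation}
Since $(\beta_J)$ is bounded, $\epsilon\ge0$. Let $r=\sqrt{\epsilon/c_0}$.

If $\beta_J>r$ for some $J$, then $\beta_{J-1}\ge\beta_J+(c_0\beta_J^2-\epsilon)$. Iterating, we get $\beta_{J-k}\to+\infty$, which is impossible.

If $\beta_{J-1}<-r-\epsilon$ for some $J$, then $\beta_J\le\beta_{J-1}+\epsilon<-r$. Hence $\beta_J\le\beta_{J-1}-\big(c_0(\beta_{J-1}+\epsilon)^2-\epsilon\big)$. Iterating, we get $\beta_{J+k}\to-\infty$, which is also impossible.

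So $-r-\epsilon\le\beta_J\le r$ for all $J$. Now \eqref{Ric} at $J=\ell-1$, where $\alpha_0=b$, gives
$$\bar s(b-a)\le\epsilon+\beta_{\ell-2}-\beta_{\ell-1}\le2\epsilon+2r=O(\sqrt\epsilon).\qedhere$$
\end{proof}

\subsection{End of the proof}
Replacing $\varphi$ by $-\varphi$ exchanges the roles of the two endpoints and changes the sign of $s$.

(i) If $\min(f(a),f(b))$ is attained at a balanced endpoint, then \eqref{two} and \eqref{bal} give equality. Suppose that it is not. We show that both terms in \eqref{two} exceed $\min(f(a),f(b))\log m$. By symmetry it is enough to consider $P^*([a,b],b)$. The claim is clear if $f(b)>f(a)$. Otherwise $b$ is unbalanced, and $f'(b)<0$ by strict concavity. For small $\delta>0$, Proposition \ref{cheap} gives
$$P^*([a,b],b)\ge P^*([b-\delta,b],b)\ge f(b-\delta)\log m-C\delta^2>f(b)\log m.$$

(ii) The point $P'_\varphi(0)$ is balanced, so by symmetry we may assume that $s>0$ throughout $U$. Then $\max(f(a),f(b))=f(a)$ and $P^*([a,b],a)\ge f(a)\log m$. The result follows from \eqref{two} and Propositions \ref{cheap} and \ref{dear}. \qed

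\section{Examples}

In these examples $m=q=\ell=2$, and $H(t)=-t\log_2t-(1-t)\log_2(1-t)$.

\begin{example}
Let $\Phi_k=x_kx_{2k}$.
\end{example}

Here $L_\varphi=[0,1]$ and the row sums are $2$ and $1+e^s$. The only balanced point is $1/4$, where $f$ is maximal. So \eqref{classical} fails for all $0<a<b<1$. In particular, for $1/4<b<1$, the set where $\limsup A_n=b$ has dimension greater than $f(b)$. By contrast, the set where $\liminf A_n\ge b$ has dimension $f(b)$ \cite{PS}.

For $\Phi_k=(2x_k-1)(2x_{2k}-1)$, on the other hand, every point is balanced, and \eqref{classical} holds in the interior of $L_\varphi$.

\begin{example}
Let $\Phi_k=x_{2k}-x_k$. For $0<b\le1/2$ and $-b\le a\le b/2$,
$$\dim_HE(a,b)=\tfrac12+\tfrac12H(\tfrac12+b),\qquad\min(f(a),f(b))=H(\tfrac12+b).$$
\end{example}

The formula $f(\alpha)=H(\frac12+\alpha)$ follows from \eqref{FSWf}, since $P_\varphi(s)=2\log(2\cosh(s/4))$. We have
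$$nA_n=\sum_{n\le k<2n,\ k\text{ even}}x_k-\sum_{k<n,\ k\text{ odd}}x_k,$$
which involves $n$ of the first $2n$ digits. So at most $2^{n+nH(1/2+b-\epsilon)+O(\log n)}$ words of length $2n$ give $A_n\ge b-\epsilon$. This yields the upper bound.

For the lower bound, take independent digits. The odd ones have mean $\frac12-b$ in the epochs $J<0$, the even ones have mean $\frac12+b$ in the epochs $J\ge0$, and all others have mean $\frac12$. Then $h_J=\frac12(1+H(\frac12+b))\log2$ for all $J$. Also $\alpha_J=b/2$ for $J<0$, and $\alpha_J=b(1+2^{-J})/2$ for $J\ge0$. By Proposition \ref{VP}, this gives the required bound for $P^*([a,b],b)$.

If $a<0$, the same construction with $a$ in place of $b$ gives the bound for $P^*([a,b],a)$. If $a\ge0$, we use $f(a)\ge H(\frac12+\frac b2)$ and the concavity of $H$.

\begin{example}
Let $\Phi_k=x_{2k}-2x_k$. Then $E(a,b)$ is non-empty for some $b\notin L_\varphi$.
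\end{example}

Let $\bar x_n$ be the mean of the first $n$ digits. Then $A_n\le2(\bar x_{2n}-\bar x_n)$, so $\liminf A_n\le0$ everywhere, and $L_\varphi\subset(-\infty,0]$. But if $x_k=1$ exactly on the intervals $[n_j,2n_j)$, where $n_{j+1}/n_j\to\infty$, then $A_{n_j}\to1/2$.

\section{Remarks and Problems}

\emph{Slow trajectories.} Suppose that $\gamma_{iN}-\gamma_N\to0$ for every $i$. The definition of $P^*$ shows that $\dim_HE(\gamma)$ is then the infimum of $f$ over the accumulation points of $\gamma$. So $\dim_HE(K)\ge\inf_Kf$ for every continuum $K$ and every continuous $\Phi$. Theorem \ref{T3} shows that slow trajectories are usually not the best ones. For non-convex $K$, Theorem \ref{T1} still gives $\dim_HE(K)$, as a supremum over trajectories.

\medskip
\emph{The second order term.} We have not determined whether the loss in Theorem \ref{T3}(ii), divided by $(b-a)^2$, has a limit. Nor do we have a criterion for \eqref{classical} outside the geometric case.

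\medskip
\emph{Other phase spaces.} We have worked on the full shift only. It would be interesting to know what replaces the notion of a balanced point for subshifts of finite type and for non-linear cookie cutters.

\end{document}
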